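\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ww}{\mathsf{w}}

\begin{document}
\title{Dimers and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kenyon, Okounkov and Sheffield that the spectral curve of
a doubly periodic bipartite dimer model is a Harnack curve. Two zeros of the characteristic
polynomial which lie on one torus, and are neither equal nor conjugate, produce a function of a
face and two angles. This function attains its maximum, and Kasteleyn's sign condition gives a
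contradiction there. The proof covers all nonnegative edge weights and includes the description
of the multiple zeros.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{dimer configuration} on a graph is a way of pairing off its vertices along edges. Suppose
that the graph is planar, bipartite and doubly periodic, and that its edges carry periodic weights.
The behavior of a random configuration at large scales is then governed by one Laurent polynomial
$P(z,w)$, the determinant of the Kasteleyn operator. Its zero set is the \emph{spectral curve}.

Kenyon, Okounkov and Sheffield proved that this is a \emph{Harnack curve}
\cite[Theorem 5.1]{KOS}. In concrete terms, $P$ has at most two zeros on each torus
$|z|=e^x$, $|w|=e^y$. This is the central theorem of their paper: the formula for the surface
tension, the phase diagram and the growth rate of the height fluctuations are all derived with its
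help. Our purpose is to prove it simply. The precise statement is Theorem \ref{main}.

The idea takes a few lines. Given two zeros on one torus, take a right null vector at the first
and a left null vector at the second, rotate each by a phase, and multiply their real parts. This
gives a divergence-free flow, whose height function depends on a face and on the two phases.
Unless the zeros are equal or conjugate, the height attains a maximum in all three variables.
The Kasteleyn signs force a neighboring face to share the maximum, and the vanishing of the two
derivatives in the phases spreads it over the whole plane, which is impossible. This is Lemma
\ref{maxp}. It needs null vectors without zero entries, and the rest of the paper removes that
hypothesis by perturbing the weights.

We know of three earlier proofs. The one in \cite{KOS} realizes the graph as a degenerate honeycomb
lattice, introduces transfer matrices, deforms the weights until two Floquet multipliers become
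roots of unity, and applies the Perron--Frobenius theorem to exterior powers on a covering graph.
Kenyon and Okounkov \cite{KO} also pass to the honeycomb lattice. They use the Riemann--Roch
theorem and a deformation from constant weights, controlled by the classification of degenerations
of Harnack curves. None of these tools is needed here.

The third proof, by Kenyon and Sheffield \cite[Section 5]{KS}, is the closest to ours. It belongs
to their theory of almost periodic tilings by convex polygons. The idea of integrating a product
of two null vectors and playing a maximum principle against almost periodicity is theirs, as is
the use of generic weights to avoid zero entries. Our simplification is to maximize over the
phases as well as over the faces. The maximum then exists for a trivial reason, the case of
equality is settled by differentiating a product of two cosines, and no tiling has to be built.

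The earlier proofs are carried out for generic weights, and reach the general case by appealing
to the closedness of the Harnack condition. (For a fixed Newton polygon, closedness is proved in
\cite[Lemma 21.2]{Nisse}.) We take the limit directly, in Section \ref{slimit}, without using the
theory of Harnack curves.

\section{Definitions}

\subsection{The Kasteleyn operator}

\subsubsection{Periodic graphs and signs}

Let $G$ be a connected bipartite graph embedded in the plane, invariant together with its coloring
under $\Z^2$. We assume that $G_1=G/\Z^2$ is finite and has as many black vertices as white ones.
Its faces on the torus are discs. Multiple edges are allowed. Each edge of $G_1$ has a weight
$\nu_e\ge0$. Since weights may vanish, disconnected subgraphs of $G$ are covered as well.

Fix signs $\kappa_e=\pm1$ on the edges of $G_1$ satisfying \emph{Kasteleyn's condition}
\cite{Kast}: if the boundary walk of a face has length $2k$, then the product of the signs along
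it is $(-1)^{k+1}$. Put $K_e=\kappa_e\nu_e$. For functions $f$ on the black vertices and $g$ on the
white vertices of $G$, let
$$
(Kf)(\ww)=\sum_{e=\ww\bb}K_e\,f(\bb)\,,\qquad (gK)(\bb)=\sum_{e=\ww\bb}g(\ww)\,K_e\,.
$$

\subsubsection{Characteristic polynomial}

Points $p=(z,w)$ of $(\C^*)^2$ are multiplied and conjugated coordinatewise. We write $1=(1,1)$,
$\T^2=\{|z|=|w|=1\}$, and $p^m=z^{m_1}w^{m_2}$ for $m\in\Z^2$. A function on the vertices, edges or
faces of $G$ has \emph{multiplier} $p$ if translating its argument by $m$ multiplies its value
by $p^m$.

Choose a lift to $G$ of each vertex of $G_1$. Then $K$ acts on functions with multiplier $p$ by a
square matrix $K(p)$, to which an edge $e$ contributes a term $K_e\,p^{m(e)}$. The right null
vectors of $K(p)$ are the solutions of $Kf=0$ with multiplier $p$. Its left null vectors are the
solutions of $gK=0$ with multiplier $p^{-1}$. The \emph{characteristic polynomial} is
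\begin{equation}\label{expand}
P(p)=\det K(p)=\sum_M\pm\prod_{e\in M}\nu_e\,p^{m(e)}\,,
\end{equation}
where $M$ runs over the perfect matchings of $G_1$. The exponents of $p$ for two matchings differ
by the sum of the homology classes of the suitably oriented cycles in their symmetric difference.
The \emph{spectral curve} is $C=\{P=0\}\subset(\C^*)^2$.

\subsubsection{Newton polygon}

The Newton polygon $N(R)$ of a Laurent polynomial $R(z,w)$ is the convex hull of its exponents. For
$v\in\C^2\setminus\{0\}$ put $D_v=v_1z\partial_z+v_2w\partial_w$. We will twice use the following
remark:
\begin{equation}\label{nodiv}
\text{if $N(R)$ has positive area, then $R$ does not divide $D_vR$.}
\end{equation}
Indeed, $N(D_vR)\subset N(R)$ and Newton polygons add under multiplication, so the quotient would
not depend on $z,w$. Then $v_1m_1+v_2m_2$ would be the same for all exponents $m$ of $R$.

\subsubsection{Flows and height functions}\label{sflow}

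Orient the edges from white to black. A \emph{flow} is a complex function $\omega$ on the edges of
$G$. It is \emph{divergence-free} if its sum over the edges at each vertex is zero. It then has a
\emph{height function} $H$ on the faces, unique up to a constant, such that
$$
H(\text{face left of }e)-H(\text{face right of }e)=\omega(e)\,.
$$
If $\omega$ has multiplier $\chi\ne1$, then one of its height functions has multiplier $\chi$. To
see this, take any height function $H_0$ and any $m$ with $\chi^m\ne1$, and set
$$
H(F)=\frac{H_0(F+m)-H_0(F)}{\chi^m-1}\,.
$$
This is again a height function of $\omega$. The numerator is the flux of $\omega$ across a dual
path from $F$ to $F+m$, so it has multiplier $\chi$.

\subsection{Harnack curves}

The \emph{amoeba} of $C$ is its image under $\Log(z,w)=(\log|z|,\log|w|)$. The fibers of $\Log$ will
be called \emph{tori}. The form of the Harnack property used in \cite{KOS} is that $\Log|_C$ is
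$2$-to-$1$ over the interior of the amoeba, apart from finitely many real nodes. It is tied to the
topological definition by a theorem of Mikhalkin and Rullg{\aa}rd \cite[Theorem 1]{MR}: if a real
polynomial without multiple factors has a Newton polygon of positive area, and $\Log$ is at most
$2$-to-$1$ on its zero set, then it defines a (possibly singular) Harnack curve.

If $P=0$ there is no curve. If $N(P)$ is a point or a segment, the amoeba is a finite union of
lines and has no interior, so there is nothing to prove. In all other cases we have the following.

\begin{thm}\label{main}
Let the edge weights be nonnegative and let $N(P)$ have positive area. For every point of the
amoeba, the zero set of $P$ on the torus over that point is one of the following:
\begin{itemize}
\item[(i)] two conjugate non-real points, at which $zP_z$ and $wP_w$ are linearly independent
over $\R$;
\item[(ii)] a single real node, that is, a real point at which $dP=0$ and the Hessian of $P$ is
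definite;
\item[(iii)] a single real point at which $dP\ne0$.
\end{itemize}
Case (ii) occurs finitely many times, and case (iii) occurs only over the boundary of the amoeba.
In particular, $P$ has no multiple factors and $C$ is a Harnack curve.
\end{thm}

\section{The maximum principle}

\subsection{Unused edges}

We first discard the part of the graph which plays no role. Delete from $G_1$ the edges of weight
zero, and then the edges which lie in no perfect matching. By \eqref{expand} this does not change
$P$, which is now, up to sign, the product of the determinants of the connected components.

Since $N(P)$ has positive area, there remain two cycles with linearly independent homology classes.
They must intersect, so they lie in one component $\Gamma$. A closed curve disjoint from $\Gamma$
has intersection number zero with both cycles, and so is contractible. As $\Gamma$ is connected,
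its faces are therefore discs. The other components lie in these discs, so their determinants are
monomials and can be dropped.

The signs on $\Gamma$ still satisfy Kasteleyn's condition, by the usual parity count \cite{Kast}.
Let a face of $\Gamma$ with boundary length $2k$ contain $n_0$ vertices, $n_1$ edges and $n_2$ faces
of $G_1$ in its interior. Then $n_0-n_1+n_2=1$, and $n_0$ is even because these vertices are matched
among themselves. Multiplying the conditions for the $n_2$ faces, we find that the product of the
signs along the boundary is $(-1)^{k+n_1+n_2}=(-1)^{k+1}$.

We replace $G_1$ by $\Gamma$, whose lift to the plane is connected because its faces are discs.
Thus from now on \emph{$G$ is connected, all weights are positive, and every edge of $G_1$ lies in
a perfect matching.}

\subsection{Two null vectors}

\begin{lem}\label{maxp}
Let $p$ and $q$ lie on one torus. Suppose that $Kf=0$ and $gK=0$, where $f$ has multiplier $p$,
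$g$ has multiplier $q^{-1}$, and neither function vanishes at any vertex. Then $q=p$ or $q=\bar p$.
\end{lem}

\begin{proof}
Suppose not. Since $K$ is real, both flows
$$
g(\ww)\,K_e\,f(\bb)\qquad\text{and}\qquad\overline{g(\ww)}\,K_e\,f(\bb)\,,\qquad e=\ww\bb\,,
$$
are divergence-free. Their multipliers $p/q$ and $p/\bar q$ lie in $\T^2\setminus\{1\}$. By Section
\ref{sflow} they have height functions $A$ and $B$ with the same multipliers. For real
$\varphi,\psi$, the function
$$
H_{\varphi,\psi}=\tfrac12\Re\left(e^{i(\varphi+\psi)}A+e^{i(\varphi-\psi)}B\right)
$$
is then a height function of the real flow
$$
\omega_{\varphi,\psi}(e)=\Re\left(e^{i\psi}g(\ww)\right)K_e\,\Re\left(e^{i\varphi}f(\bb)\right).
$$
At a given face, the maximum of $H_{\varphi,\psi}$ over the two angles is $\frac12(|A|+|B|)$. This
is a periodic function of the face and is not identically zero. So $H$ attains a maximum $h>0$ over
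all faces and all angles. Multiplying $f$ and $g$ by phases, we may assume that it is attained at
$\varphi=\psi=0$. Call a face \emph{high} if $H_{0,0}=h$ there, and an edge \emph{high} if the faces
on both of its sides are high.

\emph{There is a high edge.} Walk around a high face, of boundary length $2k$. The face lies
alternately to the left and to the right of the oriented edges, so the values of $\omega_{0,0}$ are
alternately $\ge0$ and $\le0$. Their product $\Pi$ thus satisfies $(-1)^k\Pi\ge0$. On the other hand,
each vertex of the walk contributes a square to $\Pi$, so Kasteleyn's condition gives
$(-1)^{k+1}\Pi\ge0$. Hence $\omega_{0,0}$ vanishes on some edge of the walk, and that edge is high.

\emph{An edge which meets a high edge is high.} Let $e=\ww\bb$ be high. On each side of $e$, the
function $(\varphi,\psi)\mapsto H_{\varphi,\psi}$ has its maximum $h$ at the origin. The difference
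of these two functions,
$$
\omega_{\varphi,\psi}(e)=K_e\,|f(\bb)g(\ww)|\,\cos\big(\varphi+\arg f(\bb)\big)
\cos\big(\psi+\arg g(\ww)\big)\,,
$$
therefore vanishes at the origin together with its gradient. This forces \emph{both} cosines to
vanish there, that is, $\Re f(\bb)=\Re g(\ww)=0$. So $\omega_{0,0}$ is zero on every edge at $\bb$ or
$\ww$, and all faces around these two vertices are high.

Since $G$ is connected, $H_{0,0}=h>0$ on every face. But $A$ and $B$ have multipliers in
$\T^2\setminus\{1\}$, so their averages over the translates of a face by $\{1,\dots,n\}^2$ tend to
zero. This is a contradiction.
\end{proof}

\subsection{Generic weights}

For most weights, Lemma \ref{maxp} applies at all but finitely many points of the spectral curve.
The reason is the irreducibility of the determinant, which goes back to Frobenius \cite{Frob}.

\begin{lem}\label{generic}
Fix $v\in\R^2\setminus\{0\}$. There is a sequence of positive weights converging to $\nu$, with
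spectral curves $C_n=\{P_n=0\}$ and finite sets $S_n\subset C_n$, such that
\begin{itemize}
\item[(a)] any two distinct points of $C_n\setminus S_n$ on one torus are conjugate;
\item[(b)] $D_vP_n\ne0$ on $C_n\setminus S_n$.
\end{itemize}
\end{lem}

\begin{proof}
Regard the weights of the $d$ edges of $G_1$ as variables. By \eqref{expand}, $P$ has degree
exactly one in each of them. In a factorization $P=P'P''$, each $\nu_e$ therefore occurs in exactly
one factor. Two edges $e,e'$ with a common vertex occur in the same factor, because
$\partial^2P/\partial\nu_e\partial\nu_{e'}=0$. By connectedness one factor contains all the weights.
The other divides a monomial in $z,w$, by \eqref{expand}. So $P$ is irreducible in
$\C[\nu][z^{\pm1},w^{\pm1}]$.

Now $P$ does not divide $\partial P/\partial\nu_e$, which is nonzero and free of $\nu_e$. By
\eqref{nodiv} it does not divide $D_vP$. Hence the equations
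$$
P=0\,,\qquad D_vP\cdot\prod_e\frac{\partial P}{\partial\nu_e}=0
$$
define an algebraic set of dimension at most $d$ in $\C^d\times(\C^*)^2$. Its fibers over $\C^d$ are
thus finite outside a proper algebraic subset of $\C^d$. Choose positive weights outside this
subset converging to $\nu$, and let $S_n$ be the fibers over them. Then (b) holds.

For these weights and $p\in C_n\setminus S_n$, consider the adjugate of the singular matrix $K(p)$.
For each edge $e=\ww\bb$, its $(\bb,\ww)$ entry equals $\pm p^{-m(e)}\partial P/\partial\nu_e\ne0$.
The adjugate therefore has rank one, and its entries are $f(\bb)g(\ww)$, where $f$ and $g$ are right
and left null vectors of $K(p)$. Every vertex lies on an edge, so $f$ and $g$ vanish nowhere. Taking
$f$ from one point and $g$ from another, we get (a) from Lemma \ref{maxp}.
\end{proof}

\section{Maximality for arbitrary weights}\label{slimit}

\subsection{Zeros on one torus}

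Two points lie on one torus when their ratio $t$ is in $\T^2$. As in the work of Passare and
Rullg{\aa}rd \cite{PR}, we therefore look at the system $P(p)=P(tp)=0$. It is holomorphic in $p$, so
its isolated solutions survive a change of the weights. We use three standard facts.
\begin{itemize}
\item If holomorphic maps $\Phi_n$ from a domain in $\C^2$ to $\C^2$ converge locally uniformly to a
map with an isolated zero $p$, then for large $n$ they have zeros $p_n$ with $p_n\to p$. This is
Hurwitz's theorem; it holds because the local degree at $p$ is positive \cite[Appendix B]{Milnor}.
\item If the image of a regular map of complex algebraic sets is Zariski dense in $(\C^*)^2$, then
it contains the complement of an algebraic curve \cite[Chapter I]{Shaf}.
\item An algebraic curve meets $\T^2$ in a nowhere dense set, since a nonzero trigonometric
polynomial cannot vanish on an open set.
\end{itemize}

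\begin{prop}\label{conj}
Any two distinct points of $C$ on one torus are conjugate.
\end{prop}

\begin{proof}
Call $t\in\T^2$ \emph{good} if $C\cap t^{-1}C$ is finite. We first show that
\begin{equation}\label{good}
\text{if $t$ is good and $p,\,tp\in C$, then $tp=\bar p$.}
\end{equation}
Take $C_n$ and $S_n$ from Lemma \ref{generic}, for any $v$. Choose $t_n\to t$ in
$\T^2\setminus\{1\}$ such that $P_n(t_n\sigma)\ne0$ and $P_n(\sigma/t_n)\ne0$ for all
$\sigma\in S_n$. For each $n$ this excludes only finitely many curves. By Hurwitz's theorem there are
$p_n\to p$ with $P_n(p_n)=P_n(t_np_n)=0$. By the choice of $t_n$, neither $p_n$ nor $t_np_n$ is in
$S_n$. So $t_np_n=\bar p_n$, and \eqref{good} follows in the limit.

It remains to show that every $s\in\T^2\setminus\{1\}$ is good. Note first that the elements which
are not good lie on a curve. Indeed, fix a point $p_i$ on each irreducible component of $C$. If $t$
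is not good, then $t^{-1}C$ contains a component of $C$, so $P(tp_i)=0$ for some $i$.

Suppose that $s\in\T^2$ is not good, so that $sC'\subset C$ for some component $C'$ of $C$. The
tangent direction of $C$ in logarithmic coordinates is not the same at all smooth points, by
\eqref{nodiv} applied to the product of the distinct irreducible factors of $P$. So there are smooth
points of $C'$ and of $C$ with different directions. At this pair the map
$$
C'\times C\to(\C^*)^2,\qquad(p,q)\mapsto q/p\,,
$$
has invertible differential. Its image is thus Zariski dense and contains the complement of a
curve. We can therefore find $t\in\T^2$ in the image such that both $t$ and $t/s$ are good. Let
$p\in C'$ satisfy $tp\in C$. Applying \eqref{good} to the pair $p,tp$ and to the pair $sp,tp$, we get
$\bar p=tp=\overline{sp}$. Hence $s=1$.
\end{proof}

\subsection{Multiplicities}

We now know that $\Log|_C$ is at most $2$-to-$1$. To bound the multiplicities we count the sheets
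of the curve over a half-line. Local counts of a similar kind appear in \cite{MR}.

\begin{lem}\label{order}
Let $p\in C$ and $v\in\R^2\setminus\{0\}$, and let $k$ be the order of vanishing of
$\eta\mapsto P(p\exp(\eta v))$ at $\eta=0$. Then $k\le2$, and $k=1$ if $p$ is not real.
\end{lem}

\begin{proof}
Complete $v$ to a basis $u,v$ of $\R^2$. The points near $p$ over the line $\Log p+\R v$ are
$$
p(s,\eta)=p\exp(isu+\eta v)\,,\qquad s\in\R,\ \eta\in\C\ \text{ small,}
$$
and $\Log p(s,\eta)=\Log p+(\Re\eta)\,v$. By Proposition \ref{conj}, $p$ is isolated among the zeros
on its torus. So every small solution $(s,\eta)\ne(0,0)$ of $P(p(s,\eta))=0$ has $\Re\eta\ne0$. In
particular $k$ is finite.

Choose a small $\varepsilon>0$, and then a small $\delta>0$, so that for $|s|\le\delta$ this equation
has exactly $k$ roots in $|\eta|<\varepsilon$, counted with multiplicity, and none on
$|\eta|=\varepsilon$. Their real parts $r_1(s)\le\dots\le r_k(s)$ are continuous, and each vanishes
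exactly at $s=0$. At least $k$ of the $2k$ numbers $r_j(\pm\delta)$ have the same sign, say positive.

Take $P_n$ from Lemma \ref{generic}. For large $n$ it defines in the same way continuous functions
$r_j^n$, which converge to $r_j$. Fix a large $n$. There is an interval of values $c$ such that
$r_j^n(0)<c<r_j^n(\pm\delta)$ for our $k$ choices of index and sign. Choose $c$ in this interval so
that the torus over $\Log p+cv$ misses $S_n$. The intermediate value theorem gives $k$ distinct pairs
$(j,s)$ with $r_j^n(s)=c$. The corresponding roots are simple by Lemma \ref{generic}(b), so they give
$k$ distinct points of $C_n\setminus S_n$ on one torus. By Lemma \ref{generic}(a) any two of these
are conjugate. Thus $k\le2$. If $p$ is not real, a small neighborhood of $p$ contains no conjugate
pair, and so $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $P$ is real, Proposition \ref{conj} shows that a torus which meets $C$ does so in two conjugate
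non-real points or in one real point. Let $p$ be such a point.

If $p$ is not real, Lemma \ref{order} gives $D_vP(p)\ne0$ for all real $v\ne0$. This is (i).

If $p$ is real and $dP(p)=0$, the lemma gives $D_v^2P(p)\ne0$ for all real $v\ne0$. This is (ii). The
algebraic set $\{P=dP=0\}$ thus consists of nondegenerate critical points of $P$, and so is finite.
In particular $P$ has no multiple factors.

If $p$ is real and $dP(p)\ne0$, choose a real $v$ with $D_vP(p)\ne0$. In the proof of Lemma
\ref{order} we then have $k=1$, and conjugation shows that $r_1(-s)=r_1(s)$. So $r_1$ has constant
sign for $s\ne0$, say positive. Since $\Log$ is proper and $p$ is the only zero on its torus, any
point of $C$ over $\Log p+cv$ with $c$ small is close to $p$. For small $c<0$ there is therefore no
such point, and $\Log p$ is on the boundary of the amoeba.
\end{proof}

\subsection{Implications for the dimer model}

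Theorem \ref{main} contains the two facts about the zeros of $P$ on which the probabilistic part of
\cite{KOS} depends. Finiteness of the zero set on each torus is the hypothesis of the formula for
the free energy \cite[Theorem 3.5]{KOS}, from which the surface tension is computed. The alternative
between two simple zeros and a real node, over the interior of the amoeba, is the starting point of
the analysis of liquid phases \cite[Section 4.4]{KOS}. We refer to that paper for these deductions,
which we have not reproved.

\end{document}
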